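\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper]{geometry}

\title{The homogeneous Lagrangian submanifolds of\\ complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\RH}{\mathbb{R}\mathrm{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
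\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We determine the homogeneous Lagrangian submanifolds of the complex hyperbolic space $\CH(n)$, for every $n$ and with no restriction on the group. Each one is the Calabi product of a point, or of a member of an explicit one-parameter family in $\CH(k)$, with a compact Lagrangian orbit in $\C^{n-k}$. We also decide when two such products are congruent. The same analysis gives all homogeneous totally real submanifolds of $\CH(n)$. Finally, we classify the homogeneous Lagrangian foliations of every Hermitian symmetric space of non-compact type.
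\end{abstract}

\textbf{Key words.} Complex hyperbolic space, homogeneous submanifold, Lagrangian foliation, Lagrangian submanifold, moment map.

\section{Introduction}

Orbits of groups of isometries are the basic source of explicit Lagrangian submanifolds in K\"ahler geometry. On compact spaces they have been studied in depth. Bedulli and Gori \cite{BG} characterized the compact groups that have a Lagrangian orbit in $\C P^n$ and listed the simple ones. Further examples appear in \cite{PP}, and the complex quadric is treated in \cite{MO}. In this article we consider the complex hyperbolic space $\CH(n)$, where the acting group need be neither compact nor reductive.

A submanifold is called homogeneous if it is an orbit of a connected Lie group of isometries of the ambient space. For Lagrangian submanifolds of $\CH(n)$, two extreme cases were treated by Hashinaga and Kajigaya \cite{HK}. They showed that the compact examples correspond to those of $\C P^{n-1}$, and they classified the orbits of subgroups of the solvable Iwasawa group $AN$. The second result was extended to CR orbits of subgroups of $AN$ by D\'iaz-Ramos, Dom\'inguez-V\'azquez and P\'erez-Barral \cite{DDP}, who point to the non-compactness of the isometry group as the main difficulty in the general Lagrangian problem. Actions with only Lagrangian orbits on complex space forms were classified in \cite{DDH}, and the minimal homogeneous submanifolds of $\CH(n)$ were recently determined in \cite{CD}. The Lagrangian orbits of arbitrary non-compact groups have remained open.

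Our aim is to solve this problem. We prove that every homogeneous Lagrangian submanifold of $\CH(n)$ is a product $\Lambda * C$, where $\Lambda\subset\CH(k)$ is a point or one of the examples of \cite{HK}, and $C\subset \C^{n-k}$ is a compact Lagrangian orbit (Theorem \ref{main}). The two factors are determined by the submanifold. The product itself is the classical Calabi product (see \cite{Na,LW}), and the content of the theorem is that nothing else occurs. Every $C$ can be used, so a further reduction is not possible. We parametrize the factors $C$ by prehomogeneous vector spaces, but we list them only for $n-k\leq 3$. We also obtain all homogeneous totally real submanifolds of $\CH(n)$ (Theorem \ref{totreal}), and we extend \cite{DDH} to Hermitian symmetric spaces of non-compact type of any rank (Theorem \ref{foliations}).

The method comes from the work of Carmona Jim\'enez and Castrill\'on L\'opez on the canonical connections of $\CH(n)$ \cite{CC}, which follows the real case \cite{CGS}. They write a reductive complement as the graph of a map $\varphi$ from $\fa+\fn$ to a compact Lie algebra. They then compute the holonomy from the brackets of this graph, using that $\Id+B$ is invertible when $B$ is skew-Hermitian. We apply the same two steps to groups that are not transitive. Here the brackets matter because an orbit is totally real exactly when the moment map vanishes on them. The map $\varphi$ survives in the totally real case and can be removed in the Lagrangian case. Related decompositions of subalgebras are used in \cite{CD}.

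The contents are arranged as follows. Section \ref{S2} fixes the notation and introduces the model submanifolds. In Section \ref{S3} we find normal forms for the subalgebras with a totally real orbit, and in Section \ref{S4} we describe these orbits. Section \ref{S5} contains the main theorem, and Section \ref{S6} describes the compact factor. Section \ref{S7} deals with foliations.

\section{Preliminaries}\label{S2}

\subsection{The complex hyperbolic space and its moment map}

We write the vectors of $\C^{n,1}=\C\oplus\C^{n-1}\oplus\C$ as $z=(\zeta,u,\eta)$ and use the Hermitian form
\[
\la z,z'\ra=\sum_j u_j\overline{u'_j}+\zeta\overline{\eta'}+\eta\overline{\zeta'}.
\]
The space $\CH(n)$ is the quotient of the quadric $\la z,z\ra=-1$ by the unit scalars. For $L\subset\CH(n)$, we denote by $\hat L$ its preimage in the quadric. The tangent space at $p=[z]$ is $z^\perp$, with K\"ahler form $\omega=\Im\la\cdot,\cdot\ra$. The group of holomorphic isometries is $\mathrm{PU}(n,1)$, and \emph{congruent} always refers to this group. We represent its Lie subalgebras by subalgebras of $\fu(n,1)$. The orbits of a subalgebra $\fh$ are those of the corresponding connected subgroup $H$, which is not assumed to be closed.

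A submanifold is \emph{totally real} if $\omega$ vanishes on it, and \emph{Lagrangian} if in addition it has half the dimension of the ambient space. The moment map is
\[
\mu_z(X)=\Im\la Xz,z\ra,\qquad X\in\fu(n,1),\quad \la z,z\ra=-1.
\]
The tangent vector $X\cdot p$ is $Xz+\la Xz,z\ra z$, and $\la Xz,z\ra$ is imaginary. Hence
\begin{equation}\label{omega}
\omega(X\cdot p,Y\cdot p)=\Im\la Xz,Yz\ra=\tfrac12\,\mu_z([X,Y]).
\end{equation}
The same formula holds for $\fu(m)$ acting on $\C^m$, with $\mu_v(B)=\Im\la Bv,v\ra$.

\begin{lemma}\label{basic}
In $\CH(n)$, and for unitary actions on $\C^m$, the following hold.
\begin{enumerate}
\item An orbit $H\cdot p$ is totally real if and only if the moment map at $p$ vanishes on $[\fh,\fh]$.
\item If $H\subset H'$, the orbit $H\cdot p$ is Lagrangian and $H'\cdot p$ is totally real, then $H\cdot p=H'\cdot p$.
\end{enumerate}
\end{lemma}

\begin{proof}
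The first claim is \eqref{omega}. In the second, $H\cdot p$ is open in $H'\cdot p$ for dimensional reasons. It is also complete in the induced metric, so it is closed in $H'\cdot p$.
\end{proof}

\subsection{The subgroups of the isometry group}

Let $e_+=(1,0,0)$. The stabilizer of the point at infinity $[e_+]$ has Lie algebra
\[
\fp=\fk_0+\fa+\fn,\qquad \fn=\fn_1+\fn_2 .
\]
Here $\fk_0=\fu(n-1)$ acts on the coordinate $u$, and $\fa=\R A$, $\fn_1=\{N_x: x\in\C^{n-1}\}$, $\fn_2=\R Z$, where
\[
Az=(\zeta,0,-\eta),\qquad N_xz=(-\la u,x\ra,\eta x,0),\qquad Zz=(i\eta,0,0).
\]
We identify $\fn_1$ with $\C^{n-1}$. Apart from those of $\fk_0$, the non-zero brackets are
\begin{equation}\label{brackets}
[A,N_x]=N_x,\quad [A,Z]=2Z,\quad [B,N_x]=N_{Bx},\quad [N_x,N_y]=2\Im\la x,y\ra Z,
\end{equation}
for $B\in\fk_0$. Thus a real subspace $\fw\subset\fn_1$ is totally real if and only if $[\fw,\fw]=0$. We have
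\[
\exp(N_x)z=\bigl(\zeta-\la u,x\ra-\tfrac12\eta|x|^2,\ u+\eta x,\ \eta\bigr).
\]
Every point of $\CH(n)$ has a representative in the quadric with $\eta>0$, and for it
\begin{equation}\label{moments}
\mu_z(A)=2\eta\Im\zeta,\qquad \mu_z(N_x)=2\eta\Im\la x,u\ra,\qquad \mu_z(Z)=\eta^2>0.
\end{equation}

For $1\leq k\leq n$ and $m=n-k$, we split $\C^{n-1}=\C^{k-1}\oplus\C^m$. This gives an orthogonal sum $\C^{n,1}=\C^{k,1}\oplus\C^m$. The vectors of $\C^{k,1}$ with real coordinates form $\R^{k,1}$, which defines $\RH(k)\subset\CH(k)$ and $\so(k,1)\subset\su(k,1)$. The next result is the theorem of Chen and Greenberg \cite[\S 4.4]{CG}, applied to a minimal invariant totally geodesic submanifold.

\begin{theorem}\label{CG}
Let $H$ be a connected Lie subgroup of $\mathrm{PU}(n,1)$ that fixes no point of $\CH(n)$ and no point at infinity. Then, up to conjugation, $\fh=\so(k,1)\oplus\fq$ with $k\geq2$, or $\fh=\su(k,1)\oplus\fq$ with $k\geq 1$, where $\fq\subset\fu(n-k)$.
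\end{theorem}

\subsection{The model submanifolds}

For $k\geq1$, consider the $k$-dimensional subalgebras
\[
\fs_k=\fa+\R^{k-1},\qquad \fe_k=\R^{k-1}+\fn_2,
\]
where $\R^{k-1}\subset\C^{k-1}\subset\fn_1$. Both commute with $\fu(m)$. Their groups lie in the Iwasawa group $AN$ of $\CH(k)$, so they act freely on $\CH(k)$. Put $z_\tau=(-\frac12+i\tau,0,1)$ for $\tau\in\R$. The orbit of $\fs_k$ through $[z_\tau]$ and the orbit of $\fe_k$ through $[z_0]$ are
\begin{align}
\Lambda^k_\tau&=\bigl\{[-\tfrac12(\rho+|x|^2)+i\tau\rho,\ x,\ 1]:\ x\in\R^{k-1},\ \rho>0\bigr\},\label{Ltau}\\
\Lambda^k_\infty&=\bigl\{[-\tfrac12(1+|x|^2)+is,\ x,\ 1]:\ x\in\R^{k-1},\ s\in\R\bigr\}.\label{Linf}
\end{align}
Since $[\fs_k,\fs_k]=\R^{k-1}$ and $\fe_k$ is abelian, \eqref{moments} shows that they are Lagrangian in $\CH(k)$. They are the examples of \cite{HK}. Note that $\Lambda^k_0=\RH(k)$ and that $\Lambda^k_\infty$ lies in a horosphere.

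We include the value $k=0$ by setting $\C^{0,1}=\C z_0$, $\C^n=z_0^\perp$ and $\Lambda^0=\{[z_0]\}$. From now on $\fb$ stands for $\fs_k$ or $\fe_k$ if $k\geq 1$, and $\fb=0$ if $k=0$. We take $\tau=0$ unless $\fb=\fs_k$. For $v\in\C^m$ we write
\[
p(\tau,v)=\bigl[\sqrt{1+|v|^2}\,z_\tau+v\bigr].
\]
Let $Q\subset\U(m)$ be compact and connected. Because $\exp\fb$ acts freely on $\CH(k)$,
\begin{equation}\label{product}
(\exp\fb\times Q)\cdot p(\tau,v)\ \text{ is diffeomorphic to }\ \R^k\times (Q\cdot v).
\end{equation}

A \emph{compact Lagrangian orbit} in $\C^m$ is a Lagrangian orbit $C=Q\cdot v$ of such a group $Q$. For $m=0$ it is the origin. It lies in the sphere of radius $r=|v|$. By Lemma \ref{basic}, applied to $Q\subset\U(1)Q$, it is invariant under the unit scalars. If $\Lambda$ is one of $\Lambda^0$, $\Lambda^k_\tau$, $\Lambda^k_\infty$, the \emph{Calabi product} $L=\Lambda*C\subset\CH(n)$ is defined by
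\begin{equation}\label{calabi}
\hat L=\sqrt{1+r^2}\,\hat\Lambda\times C\subset\C^{k,1}\oplus\C^m .
\end{equation}
It is the orbit in \eqref{product}. By Lemma \ref{basic} and \eqref{moments}, it is a homogeneous Lagrangian submanifold.

\section{The subalgebras with a totally real orbit}\label{S3}

If $\fh$ has a totally real orbit, then \eqref{moments} gives
\begin{equation}\label{noZ}
[\fh,\fh]\cap\fn_2=0.
\end{equation}
In the next two lemmas, $\fh\subset\fp$ is a subalgebra satisfying \eqref{noZ}. The first one adapts the computation in \cite[Lemma 3.1]{CC}.

\begin{lemma}\label{hyperbolic}
Suppose that $\fh\not\subset\fk_0+\fn$. After conjugation by an element of $\exp\fn$,
\[
\fh=\fh'+\fw_1,
\]
where $\fh'\subset\fk_0+\fa$ is a subalgebra and $\fw_1\subset\fn_1$ is a totally real ideal of $\fh$ contained in $[\fh,\fh]$.
\end{lemma}

\begin{proof}
There is an element $Y=A+B+N_x+sZ$ in $\fh$, with $B\in\fk_0$. By \eqref{brackets}, the $\fn_1$-component of $\Ad(\exp N_y)Y$ is $x-(\Id+B)y$. The operator $\Id+B$ is invertible because $B$ is skew-Hermitian, so we can make this component zero. A conjugation by $\exp\fn_2$ then removes the $\fn_2$-component. Hence we may assume that $Y=A+B$.

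The operator $\ad_Y$ preserves $\fk_0+\fa$, $\fn_1$ and $\fn_2$, and its eigenvalues on them have real parts $0$, $1$ and $2$ respectively. Since it preserves $\fh$, this algebra is the sum of its intersections with the three subspaces. Moreover $\ad_Y$ is invertible on $\fn$, so $\fh\cap\fn\subset[\fh,\fh]$. By \eqref{noZ} we get $\fh\cap\fn_2=0$, and then $\fw_1=\fh\cap\fn_1$ satisfies $[\fw_1,\fw_1]=0$.
\end{proof}

\begin{lemma}\label{parabolic}
Suppose that $\fh\subset\fk_0+\fn$. Let $\fc$ be its projection to $\fk_0$, let $E_0\subset\C^{n-1}$ be the subspace annihilated by $\fc$, and let $E_1=E_0^\perp$. After conjugation by an element of $\exp\fn$,
\[
\fh=\fh'+\fw_1,\qquad \fh'\subset\fc+\fw_0+\fn_2,
\]
where $\fh'$ is a subalgebra, $\fw_0\subset E_0$ and $\fw_1\subset E_1$ are totally real, and $\fw_1$ is a $\fc$-invariant subspace contained in $[\fh,\fh]$.
\end{lemma}

\begin{proof}
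Let $\bar\fh$ be the image of $\fh$ in $(\fk_0+\fn)/\fn_2=\fu(n-1)\ltimes\C^{n-1}$. The space $\bar\fh\cap\C^{n-1}$ is an orthogonal $\fc$-module. It is therefore the sum of a subspace of $E_0$ and a subspace $\fw_1\subset E_1$, and $\fc\,\fw_1$ spans $\fw_1$.

Modulo $E_0+\fw_1$, the algebra $\bar\fh$ is the graph of a linear map $\sigma:\fc\to E_1/\fw_1$, and
\[
\sigma([B,B'])=B\sigma(B')-B'\sigma(B).
\]
Let $\{B_j\}$ be an orthonormal basis of $\fc$ for an invariant inner product. The operator $\Omega=\sum B_j^2$ commutes with $\fc$. It is negative definite on $E_1/\fw_1$, since this orthogonal module has no non-zero fixed vector. As in Whitehead's lemma, the identity above gives
\[
B\sum_j B_j\sigma(B_j)=\sum_j\bigl([B,B_j]\sigma(B_j)+B_j\sigma([B,B_j])\bigr)+\Omega\,\sigma(B)=\Omega\,\sigma(B).
\]
Thus there is $y\in E_1$ with $\sigma(B)=By$ modulo $\fw_1$ for all $B\in\fc$. After conjugation by $\exp N_y$ we have $\sigma=0$.

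Now, for every $B\in\fc$, the algebra $\fh$ contains an element $B+N_{x_0}+sZ$ with $x_0\in E_0$. For every $x\in\fw_1$ it contains an element $N_x+s'Z$. Their bracket is $N_{Bx}$, because $E_0$ and $E_1$ are orthogonal complex subspaces. Hence $\fw_1\subset[\fh,\fh]$, and $\fw_1$ is totally real by \eqref{noZ}. It also follows that $\fh=\fh'+\fw_1$ with $\fh'=\fh\cap(\fc+E_0+\fn_2)$.

Let $\fw_0$ be the projection of $\fh'$ to $E_0$. This projection vanishes on $[\fh',\fh']$, so it maps the radical of $\fh'$ onto $\fw_0$. The radical projects into the centre of $\fc$. Therefore the bracket of two of its elements, with components $x_0,x_0'\in\fw_0$, is $2\Im\la x_0,x_0'\ra Z$. This vanishes by \eqref{noZ}.
\end{proof}

In both lemmas, $\fk_0$ may still rotate $\fw_1$. We now show that this rotation has no effect on a totally real orbit.

\begin{proposition}\label{splitting}
Every homogeneous totally real submanifold $L\subset\CH(n)$ is congruent, for some $k$, $\fb$, $\tau$ and $v\in\C^m$, to the orbit through $p(\tau,v)$ of a subalgebra of $\fb\oplus\fu(m)$. If $\fb=\fs_k$, this subalgebra can be taken to project onto $\fs_k$.
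\end{proposition}

\begin{proof}
Let $L=H\cdot[z]$. If $H$ fixes a point of $\CH(n)$, we may assume that this point is $[z_0]$, and the claim holds with $k=0$.

Suppose next that $H$ is as in Theorem \ref{CG}. The algebra $\su(k,1)$ is perfect and contains $Z$, so it is excluded by \eqref{noZ}. Thus $\fh=\so(k,1)\oplus\fq$ with $k\geq2$. Write $z=a+ib+v$ with $a,b\in\R^{k,1}$ and $v\in\C^m$. Since $\so(k,1)$ is perfect,
\[
0=\mu_z(X)=2\la Xb,a\ra\qquad\text{for all }X\in\so(k,1).
\]
Hence $a$ and $b$ are linearly dependent. After multiplying $z$ by a unit scalar and moving along $L$, the base point is $p(0,v)$. The groups $\mathrm{SO}_0(k,1)$ and $\exp\fs_k$ have the same orbit through $z_0$, so $L$ is an orbit of $\fs_k\oplus\fq$.

In the remaining case we may assume that $\fh\subset\fp$, and we write $\fh=\fh'+\fw_1$ as in Lemma \ref{hyperbolic} or Lemma \ref{parabolic}. In the first case we put $\fw_0=0$. Let $z=(\zeta,u,\eta)$ with $\eta>0$. Since $\fw_1\subset[\fh,\fh]$, formula \eqref{moments} gives $\Im\la x,u\ra=0$ for all $x\in\fw_1$. So the component of $u$ in $\C\fw_1=\fw_1\oplus i\fw_1$ lies in $\fw_1$. We make it zero by moving along $L$ with $\exp\fw_1$. In the case of Lemma \ref{parabolic}, we also remove the $E_0$-component of $u$ by an isometry $\exp N_y$ with $y\in E_0$. This isometry centralizes $\fc$ and $\fw_1$ and normalizes $\fw_0+\fn_2$, so the form of $\fh$ is preserved. Finally, after applying an element of $\U(n-1)$, we have
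\[
\fw_0+\fw_1=\R^{k-1},\qquad u=v\in\C^m .
\]

The $\fk_0$-component of every element of $\fh'$ preserves $\R^{k-1}$, and so it lies in $\fu(k-1)\oplus\fu(m)$. Let $\pi$ be the map on $\fh'$ that discards the part in $\fu(k-1)$. It is a homomorphism, since the $\fk_0$-components commute with the other components of $\fh'$.

Each element of the group $H'$ is a product $g\kappa_1\kappa_2$, with $\kappa_1\in\U(k-1)$, $\kappa_2\in\U(m)$, and $g$ in $\exp\fa$ or in $\exp(\fw_0+\fn_2)$. Since $\kappa_1$ commutes with $\kappa_2$ and fixes $z$, the algebras $\fh'$ and $\pi(\fh')$ have the same orbit through $z$. As $H=\exp(\fw_1)H'$, it follows that $L$ is the orbit of $\fw_1+\pi(\fh')$. In the first case this is a subalgebra of $\fs_k\oplus\fu(m)$ that projects onto $\fs_k$. In the second it is a subalgebra of $\fe_k\oplus\fu(m)$.

The group $\exp\fa$ normalizes both $\fs_k\oplus\fu(m)$ and $\fe_k\oplus\fu(m)$, and it moves the base point to some $p(\tau,v)$. In the second case, we then apply $\exp(-\tau Z)$ to obtain $\tau=0$.
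\end{proof}

\section{The homogeneous totally real submanifolds of $\CH(n)$}\label{S4}

We can now describe the acting algebra as a graph. Consider the following data, where $0\leq k\leq n$ and $m=n-k$.
\begin{enumerate}
\item A subalgebra $\fs$ and a number $\tau$. For $k=0$, both are zero. For $k\geq 1$, either $\fs=\fs_k$ and $\tau\in\R$, or $\fs$ is a subspace of $\fe_k$ and $\tau=0$.
\item A connected Lie subgroup $Q\subset\U(m)$ and a vector $v\in\C^m$ such that $Q\cdot v$ is totally real.
\item A linear map $\varphi:\fs\to\fu(m)$ that vanishes on $[\fs,\fs]$, and whose values commute with each other and with $\fq$.
\end{enumerate}

\begin{theorem}\label{totreal}
Up to congruence, the homogeneous totally real submanifolds of $\CH(n)$ are exactly the submanifolds
\begin{equation}\label{helicoid}
\Bigl\{\bigl[\sqrt{1+|v|^2}\,\exp(X)z_\tau+e^{\varphi(X)}v'\bigr]:\ X\in\fs,\ v'\in Q\cdot v\Bigr\}
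\end{equation}
given by the data above.
\end{theorem}

\begin{proof}
Given the data, the space
\begin{equation}\label{graph}
\fh=\fq+\{X+\varphi(X):X\in\fs\}
\end{equation}
is a subalgebra, and its orbit through $p(\tau,v)$ is \eqref{helicoid}. We have $[\fh,\fh]=[\fs,\fs]+[\fq,\fq]$. The moment map vanishes on $[\fs,\fs]\subset\R^{k-1}$ by \eqref{moments}, and on $\fq$ it equals $\mu_v$. By Lemma \ref{basic}, the orbit is totally real.

Conversely, let $\fh\subset\fb\oplus\fu(m)$ be given by Proposition \ref{splitting}. Let $\fs$ be its projection to $\fb$ and let $\fq=\fh\cap\fu(m)$. Fix an invariant inner product on $\fu(m)$. For $X\in\fs$ there is a unique $\varphi(X)\in\fq^\perp$ with $X+\varphi(X)\in\fh$, so \eqref{graph} holds.

As $\fq$ is an ideal of $\fh$, we have $[\varphi(X),\fq]\subset\fq$. By invariance, $[\varphi(X),\fq]$ is also orthogonal to $\fq$, so it is zero (compare \cite[\S 3]{CC}). Then $[\varphi(X),\varphi(X')]$ is orthogonal to $\fq$, which shows that $\varphi$ is a homomorphism. Its image is a solvable subalgebra of $\fu(m)$, and is therefore abelian. Finally, $\mu_v$ vanishes on $[\fq,\fq]\subset[\fh,\fh]$, so $Q\cdot v$ is totally real.
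\end{proof}

For example, if $n=2$, $\fs=\fs_1$, $\fq=0$, $v\neq0$ and $\varphi\neq0$, then \eqref{helicoid} is a helix that winds around a complex line.

\section{The homogeneous Lagrangian submanifolds of $\CH(n)$}\label{S5}

We first show that a Calabi product determines its factors.

\begin{lemma}\label{factors}
Let $g\in\U(n,1)$ map $\Lambda*C$ onto $\Lambda'*C'$, where $\Lambda\subset\CH(k)$ and $\Lambda'\subset\CH(k')$. Then $k=k'$ and $g=g_0\oplus g_1\in\U(k,1)\times\U(m)$, with $g_0\Lambda=\Lambda'$ and $g_1C=C'$. Moreover, $\Lambda=\Lambda^k_\infty$ if and only if $\Lambda'=\Lambda^k_\infty$.
\end{lemma}

\begin{proof}
We recover the subspace $\C^m$ from $L=\Lambda*C$. The case $k=0$ occurs exactly when $L$ is compact. Since $-C=C$, the geodesic symmetry at $[z_0]$ then preserves $L$. So $[z_0]$ is the circumcentre of $L$, and $\C^m=z_0^\perp$.

For $k\geq1$, consider
\[
\nu(\xi)=\sup_{z\in\hat L}|\la z,\xi\ra|,\qquad \mathcal B=\{\xi\in\C^{n,1}:\nu(\xi)<\infty\}.
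\]
By \eqref{calabi}, $\mathcal B$ contains $\C^m$. The representatives in \eqref{Ltau} lie in the quadric after division by $\sqrt\rho$. Letting $\rho\to0$, $\rho\to\infty$ and $|x|\to\infty$, we see that no non-zero linear form on $\C^{k,1}$ is bounded on $\hat\Lambda^k_\tau$ for finite $\tau$. In this case $\mathcal B=\C^m$.

By \eqref{Linf}, the linear forms that are bounded on $\hat\Lambda^k_\infty$ are the multiples of $\eta=\la z,e_+\ra$. In this case $\mathcal B=\C^m\oplus\C e_+$ is degenerate, with radical $\C e_+$. The phases of the two factors in \eqref{calabi} vary independently, so
\[
\nu(y+ce_+)=\nu(y)+\sqrt{1+r^2}\,|c|,\qquad y\in\C^m,\ c\in\C.
\]
Thus $\C^m$ consists of the vectors of $\mathcal B$ that minimize $\nu$ in their class modulo the radical.

These descriptions are invariant under $\U(n,1)$. Therefore $k=k'$, the case $\Lambda^k_\infty$ is preserved, and $g$ preserves $\C^m$ and its orthogonal complement. Projecting \eqref{calabi} to the two summands gives the remaining claims.
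\end{proof}

\begin{lemma}\label{tau}
Let $\tau,\tau'\in\R$. For $k\geq2$, the submanifolds $\Lambda^k_\tau$ and $\Lambda^k_{\tau'}$ are congruent in $\CH(k)$ if and only if $\tau'=\tau$. For $k=1$, they are congruent if and only if $\tau'=\pm\tau$.
\end{lemma}

\begin{proof}
Suppose that $g\in\U(k,1)$ maps $\Lambda^k_\tau$ onto $\Lambda^k_{\tau'}$. By \eqref{Ltau}, both have the same boundary at infinity as $\RH(k)$. Hence $g$ preserves $\RH(k)$, and after multiplication by a scalar we have $g\in\mathrm O(k,1)$. From \eqref{moments} and \eqref{Ltau},
\begin{equation}\label{muA}
\mu_z(A+N_x)=2\tau\qquad\text{for all } z\in\hat\Lambda^k_\tau,\ x\in\R^{k-1}.
\end{equation}

If $k=1$, then $\Ad(g)A=\pm A$, and the equivariance of $\mu$ gives $\tau'=\pm\tau$. The exchange of $\zeta$ and $\eta$ maps $\Lambda^1_\tau$ onto $\Lambda^1_{-\tau}$.

Let $k\geq2$. For $z\in\hat\Lambda^k_\tau$, let $\Pi_z\subset\R^{k,1}$ be the span of the real and imaginary parts of $z$. It depends only on $[z]$, and $g\Pi_z=\Pi_{gz}$. If $\tau=0$, every $\Pi_z$ is a line. If $\tau\neq0$, the $\Pi_z$ are planes, and by \eqref{Ltau} their intersection is $\R e_+$. So either $\tau=\tau'=0$, or $g$ preserves $\R e_+$. In the latter case $\Ad(g)A=A+N_x$ for some $x\in\R^{k-1}$, and \eqref{muA} gives $\tau'=\tau$.
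\end{proof}

\begin{theorem}\label{main}
Up to congruence, the homogeneous Lagrangian submanifolds of $\CH(n)$ are exactly
\[
\Lambda^0*C\qquad\text{and}\qquad \Lambda^k_\tau*C,\quad 1\leq k\leq n,\quad \tau\in\R\cup\{\infty\},
\]
where $C$ is a compact Lagrangian orbit in $\C^n$ and in $\C^{n-k}$ respectively. Two of them are congruent if and only if they have the same $k$, their compact factors are unitarily equivalent, and their parameters satisfy $\tau'=\tau$ when $k\geq2$, or $|\tau'|=|\tau|$ when $k=1$.
\end{theorem}

\begin{remark}
The cases $k=0$ and $k=n$ are those of \cite{HK}. The theorem does not say that the original group is a product. It says that the graph \eqref{graph} can be replaced by a product without changing the orbit.
\end{remark}

\begin{proof}
We saw in Section \ref{S2} that these products are homogeneous and Lagrangian. Conversely, let $L$ be homogeneous and Lagrangian. By Theorem \ref{totreal}, we may assume that $L$ is the orbit through $p(\tau,v)$ of the algebra \eqref{graph}, with $\fs\subset\fb$.

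The algebra $\fq+\varphi(\fs)$ is the direct sum of the semisimple algebra $[\fq,\fq]$ and a central ideal. Let $Q'$ be the closure of its connected subgroup in $\U(m)$. Then $Q'$ is compact and $[\fq',\fq']=[\fq,\fq]$. The algebra $\fb\oplus\fq'$ contains $\fh$. Its derived algebra is $[\fb,\fb]+[\fq,\fq]$, on which the moment map at $p(\tau,v)$ vanishes. By Lemma \ref{basic},
\[
L=(\exp\fb\times Q')\cdot p(\tau,v).
\]
The orbit $C=Q'\cdot v$ is totally real, and by \eqref{product} it has dimension $n-k=m$. So $C$ is a compact Lagrangian orbit, and $L=\Lambda*C$.

The conditions for congruence are necessary by Lemmas \ref{factors} and \ref{tau}. They are sufficient because $\U(k,1)\times\U(m)$ acts on the two factors of \eqref{calabi} separately.
\end{proof}

\begin{corollary}
Every homogeneous Lagrangian submanifold of $\CH(n)$ is closed and embedded, and it is diffeomorphic to $\R^k\times C$. Its fundamental group is finite if and only if it is congruent to some $\Lambda^n_\tau$, with $\tau\in\R\cup\{\infty\}$.
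\end{corollary}

\begin{proof}
The first claim follows from \eqref{product} and \eqref{calabi}. If $m\geq1$, the form $\Im\la dv,v\ra$ is closed on $C$ and has non-zero integral along the circles $\U(1)v$. Hence $\pi_1(C)$ is infinite. If $m=0$, the submanifold is diffeomorphic to $\R^n$.
\end{proof}

\section{The description of the compact factor}\label{S6}

For $m\geq 1$, a compact Lagrangian orbit in $\C^m$ is the preimage, in a sphere of some radius, of a homogeneous Lagrangian submanifold of $\C P^{m-1}$. Those that come from simple groups are listed in \cite{BG}. In general they can be described by invariant theory. The next statement is a linear version of the criterion of Bedulli and Gori \cite{BG}, and its proof uses the convexity argument of Kempf and Ness \cite{KN79}.

\begin{proposition}\label{compact}
A compact connected group $Q\subset\U(m)$, $m\geq1$, has a Lagrangian orbit in $\C^m$ if and only if $Q^\C$ has an open orbit $O$ whose complement is a hypersurface. In that case, let $f_1,\dots,f_l$ be irreducible polynomials defining the components of this hypersurface. The Lagrangian orbits of $Q$ are then the sets of minima of the functions
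\[
F_a(v)=|v|^2-\sum_j a_j\log|f_j(v)|^2,\qquad a_1,\dots,a_l>0,
\]
and there is one orbit for each $a$.
\end{proposition}

\begin{proof}
Suppose that such an orbit $O$ exists. Each $f_j$ is a relative invariant, so $f_j(e^Bv)=e^{i\chi_j(B)}f_j(v)$ for some $\chi_j\in\fq^*$ that vanishes on $[\fq,\fq]$. For any $a\in\R^l$ the function $F_a$ is $Q$-invariant, and along $v_t=e^{-itB}v$ it satisfies
\begin{equation}\label{convex}
\frac{d}{dt}F_a(v_t)=2\Bigl(\mu_{v_t}-\sum_j a_j\chi_j\Bigr)(B),\qquad \frac{d^2}{dt^2}F_a(v_t)=4|Bv_t|^2 .
\end{equation}
So $v\in O$ is a critical point if and only if $\mu_v=\sum a_j\chi_j$. Since $Q^\C=Q\exp(i\fq)$, the critical points, if there are any, form a single $Q$-orbit of minima. This orbit is totally real and its tangent space spans $\C^m$ over $\C$, so it is Lagrangian. If all $a_j>0$, then $F_a$ is proper and bounded below on $O$, so a minimum exists. The $\chi_j$ are linearly independent, because no product $\prod|f_j|^{b_j}$ with $b\neq0$ is constant. Hence different $a$ give different orbits.

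Conversely, let $Q\cdot v$ be Lagrangian. Then $\C^m=\fq v\oplus i\fq v$, so $O=Q^\C v$ is open and the stabilizer of $v$ has Lie algebra $\fq_v^\C$. The stabilizer is thus reductive, and $O$ is affine \cite{Ma}. The complement of an affine open subset of $\C^m$ is a hypersurface.

The form $\mu_v$ vanishes on $[\fq,\fq]+\fq_v$. It is therefore a real combination of differentials of characters of $Q^\C$ that are trivial on the stabilizer. Each such character defines a regular function without zeros on $O$, and this function is a Laurent monomial in the $f_j$. Hence $\mu_v=\sum a_j\chi_j$ for some $a\in\R^l$. By Mostow's decomposition $Q^\C=Q\exp(i\fq_v^\perp)\exp(i\fq_v)$ \cite{Mos}, we have $O=Q\exp(i\fq_v^\perp)v$. The strict convexity in \eqref{convex} for $B\in\fq_v^\perp$ then shows that the sublevel sets of $F_a$ in $O$ are compact. Approaching a generic zero of $f_j$, we get $a_j>0$.
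\end{proof}

The representations in Proposition \ref{compact} are the regular prehomogeneous vector spaces of reductive groups. The irreducible ones were classified by Sato and Kimura \cite{SK}. In low dimensions, Theorem \ref{main} becomes a short list. We write $T^m$ for a product of $m$ circles of arbitrary radii centred at the origin of $\C^m$, and $S^2(r)\subset\R^3\subset\C^3$ for the sphere of radius $r$.

\begin{corollary}
Up to congruence, the homogeneous Lagrangian surfaces of $\CH(2)$ are
\[
\Lambda^0*T^2,\qquad \Lambda^1_\tau*T^1,\qquad \Lambda^2_\tau .
\]
The homogeneous Lagrangian submanifolds of $\CH(3)$ are
\[
\Lambda^0*T^3,\qquad \Lambda^0*\bigl(\U(1)S^2(r)\bigr),\qquad \Lambda^1_\tau*T^2,\qquad \Lambda^2_\tau*T^1,\qquad \Lambda^3_\tau .
\]
\end{corollary}

\begin{proof}
Let $Q\cdot v\subset\C^m$ be a compact Lagrangian orbit, with $m\leq3$. If $Q$ is abelian, it is a maximal torus. Otherwise $[\fq,\fq]$ is conjugate to the standard $\su(2)$, $\su(3)$ or $\so(3)$. The form $\mu_v$ vanishes on $\su(j)$, $j\geq 2$, only if the component of $v$ in $\C^j$ is zero. The orbit then lies in a proper complex subspace, which is impossible. For $\so(3)$, the vector $v$ is a complex multiple of a real vector, and the orbit is $\U(1)S^2(r)$.
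\end{proof}

\section{The Lagrangian foliations in arbitrary rank}\label{S7}

Let $M=M_1\times\dots\times M_d$ be a Hermitian symmetric space of non-compact type, with irreducible factors $M_j$. Let $\fg=\fg_1\oplus\dots\oplus\fg_d$ be its isometry algebra. A \emph{homogeneous Lagrangian foliation} is the orbit decomposition of a connected group of isometries all of whose orbits are Lagrangian. If $M_j$ is of tube type, it is biholomorphic to $V+i\Omega$ for a symmetric cone $\Omega$ in a real vector space $V$. The translations by $V$ form a subalgebra of $\fg_j$, which we call the \emph{translation algebra}.

We use two known results. The first is due to Kobayashi and Nagano \cite{KN64}; see also \cite[Theorem 5.3]{Ya}. Let $\fg_{-}+\fg_0+\fg_{+}$ be a complex simple Lie algebra graded in degrees $-1,0,1$, whose associated flag manifold is not a projective space. Then:
\begin{itemize}
\item every linear map $\varphi:\fg_{-}\to\fg_0$ with $[\varphi X,Y]=[\varphi Y,X]$ has the form $X\mapsto[\xi,X]$, with $\xi\in\fg_+$;
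\item every linear map $\psi:\fg_{-}\to\fg_+$ with $[\psi X,Y]=[\psi Y,X]$ is zero.
\end{itemize}
The second is due to Moore \cite{Moo}. The restricted root system of an irreducible $M$ of rank $l$ is $C_l$ if $M$ is of tube type, and $BC_l$ otherwise.

\begin{lemma}\label{free}
If an abelian subalgebra $\fh\subset\fg$ has a Lagrangian orbit through $p$, then no non-zero element of $\fh$ vanishes at $p$. In particular, $\dim\fh=\dim_\C M$.
\end{lemma}

\begin{proof}
An element of $\fh$ that vanishes at $p$ acts trivially on $\fh\cdot p$. Its action on $T_pM$ is complex linear, so it is trivial as well. Hence the element is zero.
\end{proof}

The following lemma again treats a subalgebra as a graph. Its complex part corresponds to the uniqueness of equivariant compactifications of $\C^n$ proved by Fu and Hwang \cite{FH}.

\begin{lemma}\label{abelian}
Let $M$ be irreducible of rank at least two, and let $\fh\subset\fg$ be an abelian subalgebra with a Lagrangian orbit. Then $M$ is of tube type and $\fh$ is conjugate to the translation algebra.
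\end{lemma}

\begin{proof}
Let $p$ lie on the orbit. The complex structure at $p$ gives a grading $\fg^\C=\fg_-+\fg_0+\fg_+$, where $\fg_0$ is the complexified isotropy algebra and $\fg_-\cong T^{1,0}_pM$. By Lemma \ref{free}, and since $\fh\cdot p$ is a real form of $T_pM$, the projection $\fh^\C\to\fg_-$ is bijective. Therefore
\[
\fh^\C=\{X+\varphi X+\psi X:X\in\fg_-\}
\]
for linear maps $\varphi:\fg_-\to\fg_0$ and $\psi:\fg_-\to\fg_+$.

The $\fg_-$-component of the equation $[\fh^\C,\fh^\C]=0$ reads $[\varphi X,Y]=[\varphi Y,X]$. So $\varphi X=[\xi,X]$ with $\xi\in\fg_+$. After applying $\exp(-\ad_\xi)$, we obtain a graph of the same kind with $\varphi=0$. The $\fg_0$-component of the equation now reads $[\psi X,Y]=[\psi Y,X]$, so $\psi=0$.

Thus $\fh^\C$ is conjugate to $\fg_-$. Its normalizer is a parabolic subalgebra with nilradical $\fh^\C$, and it is stable under complex conjugation. Hence $\fh$ is the nilradical of a parabolic subalgebra of $\fg$.

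The conjugacy classes of proper parabolic subalgebras with abelian nilradical correspond to the simple restricted roots that have coefficient one in the highest root. The highest root is $2\alpha_1+\dots+2\alpha_{l-1}+\alpha_l$ for $C_l$, and $2\alpha_1+\dots+2\alpha_l$ for $BC_l$. So $M$ is of tube type, and $\fh$ is unique up to conjugation. The translation algebra satisfies the hypotheses of the lemma, so it belongs to this conjugacy class.
\end{proof}

\begin{theorem}\label{foliations}
All the orbits of a subalgebra $\fh\subset\fg$ are Lagrangian if and only if $\fh=\fh_1\oplus\dots\oplus\fh_d$, where each $\fh_j\subset\fg_j$ is conjugate to one of the following:
\begin{enumerate}
\item the translation algebra, if $M_j$ is of tube type;
\item the algebra $\fe_n$, if $M_j=\CH(n)$;
\item the algebra $\fa$, if $M_j=\CH(1)$.
\end{enumerate}
In particular, $M$ has a homogeneous Lagrangian foliation if and only if each factor is a complex hyperbolic space or is of tube type. On an irreducible $M\neq\CH(1)$ there is at most one such foliation, up to congruence.
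\end{theorem}

\begin{proof}
The moment map identifies $M$ with a coadjoint orbit in $\fg^*$. This orbit spans $\fg^*$, and formula \eqref{omega} holds up to normalization. Hence all the orbits of $\fh$ are totally real if and only if $\fh$ is abelian. The listed algebras are abelian, act freely and have dimension $\dim_\C M_j$. This proves the sufficiency.

Conversely, suppose that all the orbits of $\fh$ are Lagrangian, so that $\fh$ is abelian. Let $\fh_j$ be its projection to $\fg_j$. The orbits of $\fh_j$ in $M_j$ are totally real, and their products contain the orbits of $\fh$. So they are all Lagrangian. By Lemma \ref{free}, $\dim\fh=\sum\dim\fh_j$, and then $\fh=\bigoplus\fh_j$. We may thus assume that $M$ is irreducible. If its rank is at least two, Lemma \ref{abelian} applies.

The case $M=\CH(n)$ recovers the result of \cite{DDH}. By Lemma \ref{free}, $\dim\fh=n$ and no non-zero element of $\fh$ vanishes at a point of $\CH(n)$. By Theorem \ref{CG} we may assume that $\fh\subset\fp$. We apply Lemma \ref{hyperbolic} or Lemma \ref{parabolic}, where now $\fw_1\subset[\fh,\fh]=0$. Note that $\fh\cap\fk_0=0$, since $\fk_0$ fixes $[z_0]$.

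In the first case $\fh\subset\fk_0+\fa$, so $n=1$ and $\fh=\fa$. In the second case $\fh\subset\fc+\fw_0+\fn_2$, so
\[
n\leq\dim\fw_0+1\leq\dim_\C E_0+1\leq n .
\]
Hence $E_0=\C^{n-1}$ and $\fc=0$. It follows that $\fh=\fw_0+\fn_2$, which is conjugate to $\fe_n$.
\end{proof}

\end{document}
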